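\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{ex}{Example}

\title[Large deviations in arbitrary Banach spaces]{A distribution-free large deviation principle and the Hsu-Robbins-Erd\H os problem in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a sum of independent random vectors in a separable Banach space. For every open set $A$ we determine $\log P(S\in A)$ up to a factor $1+\delta$, an additive constant, and an enlargement of $A$ by a constant multiple of the typical size of the fluctuations. The constants depend only on $\delta$, and nothing is assumed about the laws or the space. The rate is the typical value of a random optimization problem: each summand is either tilted, as in Cram\'er's theorem, or drawn from a list of independent copies, the $j$th copy having price $\log j$. We deduce necessary and sufficient conditions for the convergence of $\sum\tau_nP(\|S_n\|>\e a_n)$ for all $\e>0$, with arbitrary $\tau_n$ and $a_n$, in every separable Banach space. We also find the critical $\e$ when the weak law holds and single summands are negligible, and we characterize the strong law of large numbers for independent vectors. An example shows that neither linear functionals nor product changes of measure can replace the random rate. The proof combines sequential Poisson sampling with a second moment argument.
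\end{abstract}
\maketitle

\section{Introduction and main results}

By the theorems of Hsu and Robbins~\cite{HR} and Erd\H os~\cite{Erdos}, the partial sums $S_n$ of independent identically distributed real random variables satisfy $\sum_nP(|S_n|>\e n)<\infty$ for every $\e>0$ exactly when the variables have mean zero and finite variance. Since the work of Baum and Katz~\cite{BK}, the general question has been to decide when
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\tau_nP(\|S_n\|>\e a_n)<\infty,\qquad\forall\e>0.
\end{equation}
Pruss~\cite{Pruss} answered it on the real line under growth conditions linking $\tau_n$ and $a_n$. His criterion has three parts, which control the medians, the largest summand and a Gaussian term. For random vectors there are results of Jain~\cite{Jain}, de Acosta~\cite{deA} and Einmahl and Li~\cite{EL}, among others, again for regular sequences. In that setting even the weak law depends on the geometry of the space, and the accepted form of an answer is a reduction to statements about typical behavior; see~\cite{LT}.

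With arbitrary weights, the problem amounts to estimating a single tail probability, however small it is. On the line, general two-sided estimates were found by Hahn and Klass~\cite{HK}, Hitczenko and Montgomery-Smith~\cite{HMS} and Klass and Nowicki~\cite{KN}. For vectors, \cite{HMS} relates tails to moments, and Talagrand's isoperimetric method~\cite{Tal} gives upper bounds which in general cannot be reversed. The large and moderate deviation theorems in Banach spaces \cite{DV,BZ,Ledoux} are exact, but they are limit theorems for a fixed law under tail conditions.

In this paper we prove a large deviation principle which needs no such conditions and is uniform over all laws, all numbers of summands and all spaces. We then use it to settle \eqref{eq:series}.

We work in a real separable Banach space $B$, and $B_s$ is its closed ball of radius $s$. For $A\subset B$ put $A^r=\{x:\dist(x,A)<r\}$. The relative entropy of $\nu=q\lambda$ is $H(\nu|\lambda)=\int q\log q\,d\lambda$, and $m(\nu)=\int x\,d\nu$ is the mean of $\nu$. The $r_i$ are independent random signs, independent of everything else.

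Let $X_1,\dots,X_n$ be independent random vectors in $B$ with laws $\mu_i$, and let $S$ be their sum. Put
\[
L(A)=-\log P(S\in A).
\]
Call $s>0$ a \emph{scale} if
\begin{equation}\label{eq:scale}
\sum_iP(\|X_i\|>s)\le\frac12
\quad\text{and}\quad
E\Bigl\|\sum_ir_iX_i1_{\{\|X_i\|\le s\}}\Bigr\|\le s .
\end{equation}
Write $\mu_i^s$ for $\mu_i$ conditioned on $B_s$. The scale is \emph{centered} if also $\|\sum_{i\in T}m(\mu_i^s)\|\le s$ for every set $T$ of indices. Every sufficiently large $s$ is a centered scale. For identically distributed or symmetric summands, a fixed multiple of a fixed quantile of $\|S\|$ will do (Lemma~\ref{lem:scale}).

Fix a scale $s$ and an integer $K\ge2$. A probability measure $\nu$ is \emph{admissible for $i$} if $\nu\le K\mu_i$ and $\nu(B_s)=1$. For each $i$ take a list $Z_{ij}$, $j\ge K$, of copies of $X_i$, all the $Z_{ij}$ being independent. A \emph{plan} consists of a set $I\subset\{1,\dots,n\}$, an integer $j_i\ge K$ for each $i\in I$, and an admissible $\nu_i$ for each $i\notin I$. Its \emph{value} and its \emph{cost} are
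\[
V=\sum_{i\in I}Z_{ij_i}+\sum_{i\notin I}m(\nu_i),
\qquad
\cost=\sum_{i\in I}\log j_i+\sum_{i\notin I}H(\nu_i|\mu_i).
\]
We call the $Z_{ij_i}$, $i\in I$, the \emph{drawn} vectors. Define
\[
J(A)=\inf\{\cost:\ \text{plans with }V\in A\}\in[0,\infty].
\]
For open $A$ this is a random variable, determined by the lists.

\begin{thm}\label{th:ldp}
For every $\delta\in(0,1)$ and every integer $K\ge K_0(\delta)$ there is a constant $C=C(\delta,K)$ with the following property. For every $B$, all independent $X_1,\dots,X_n$, every scale $s$ and every open $A\subset B$, each of the inequalities
\begin{align}
J(A^{Cs})&\le(1+\delta)L(A)+C,\label{eq:ldp1}\\
L(A^{Cs})&\le(1+\delta)J(A)+C\label{eq:ldp2}
\end{align}
holds with probability at least $1-\delta$.
\end{thm}

Thus the probability of a rare event can be read off from one typical realization of the lists. If the summands are identically distributed and $S_n/a_n\to0$ in probability, we may take $s=o(a_n)$. The enlargement then disappears on the scale $a_n$, and the theorem identifies the exponential rates of $S_n/a_n$ at every speed.

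\begin{rmrk}
Plans with $I=\emptyset$ are the changes of measure in Cram\'er's theorem. A set of $\mu_i$-measure $\pi$ is first visited by the $i$th list after about $1/\pi$ steps, so drawing also charges a big jump its usual price $\log(1/\pi)$. In infinite dimensions there is a third mechanism. The lists may contain a cheap group of vectors which are individually ordinary but are related to one another in an unusual way. Example~\ref{ex:clique} shows that such groups can be responsible for the whole tail. A plan of cost $p$ draws at most $p/\log K$ vectors.
\end{rmrk}

For $t>0$, let $\bar J(t)$ be the smallest median of $J(\{x:\|x\|>t\})$. When there are several rows of summands, we write $\bar J_{n,K}$ for this function formed from the $n$th row, its scale $s_n$ and the parameter $K$.

\begin{thm}\label{th:hre}
For each $n$ let $X_{n,1},\dots,X_{n,k_n}$ be independent random vectors in $B$ which are either identically distributed or symmetric, and let $S_n$ be their sum. Let $\tau_n\ge0$ and $a_n>0$ be arbitrary, and let $K$ be larger than a suitable absolute constant. Then \eqref{eq:series} holds if and only if the following three conditions hold:
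\begin{enumerate}
\item[(i)] the rows have centered scales $s_n$ such that $\sum_{n:\,s_n>\e a_n}\tau_n<\infty$ for all $\e>0$;
\item[(ii)] $\sum_n\tau_n\min\bigl(1,\sum_iP(\|X_{n,i}\|>\e a_n)\bigr)<\infty$ for all $\e>0$;
\item[(iii)] $\sum_n\tau_n\exp(-\bar J_{n,K}(\e a_n))<\infty$ for all $\e>0$.
\end{enumerate}
Moreover, if \textup{(i)} and \textup{(ii)} hold, then for any choice of the scales in \textup{(i)},
\begin{multline}\label{eq:critical}
\inf\Bigl\{\e>0:\sum_n\tau_nP(\|S_n\|>\e a_n)<\infty\Bigr\}\\
=\lim_{K\to\infty}\inf\Bigl\{\e>0:\sum_n\tau_ne^{-\bar J_{n,K}(\e a_n)}<\infty\Bigr\}.
\end{multline}
\end{thm}

Conditions (i) and (ii) are the counterparts of the first two conditions of Pruss, and (iii) takes the place of his Gaussian term. Condition (i) is a weak law; it holds whenever $S_n/a_n\to0$ in probability. The theorem follows from a two-sided tail estimate, Proposition~\ref{prp:tail}, which loses a constant factor in the probability and a factor arbitrarily close to $1$ in the level.

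\begin{rmrk}
The rate $J$ is the solution of an optimization problem, and we do not claim a closed formula for it. Section~\ref{sec:cor} gives two results in which the lists no longer appear, and an example showing that the usual deterministic rates fail in general. Theorem~\ref{th:ldp} gives no information at distances smaller than $s$.
\end{rmrk}

The closest earlier estimates for general sets are the nonlinear large deviation bounds of Chatterjee and Dembo~\cite{CD}, Eldan~\cite{Eldan} and Augeri~\cite{Augeri}. They show that product changes of measure suffice when a certain width is small, and Augeri's bound on the discrete cube uses a Rademacher average, as \eqref{eq:scale} does. Theorem~\ref{th:ldp} also covers the situations where product measures give the wrong rate.

The proofs are in Section~\ref{sec:proofs} and use several known ideas. We expose a conditioned law one coordinate at a time, following Marton~\cite{Marton}. We sample each coordinate by the Poisson functional representation of Li and El Gamal~\cite{LEG}. Martingales are compared with independent sums by backward induction, as in~\cite{KW}. The converse bound is modeled on the second moment proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. Searching an enlarged sample for part of a rare configuration is also the theme of Park and Pham~\cite{PP}.

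\section{Corollaries and applications}\label{sec:cor}

Nagaev~\cite{Nagaev} characterized the strong law of large numbers for independent real random variables. For vectors, \cite[Chapter~7]{LT} gives sufficient conditions. Theorem~\ref{th:hre} gives necessary and sufficient ones.

\begin{cor}\label{cor:slln}
Let $X_1,X_2,\dots$ be independent random vectors in $B$ with partial sums $S_n$, and let $(X_i')$ be an independent copy of the sequence. Then $S_n/n\to0$ almost surely if and only if $S_n/n\to0$ in probability and the rows $\{X_i-X_i':2^{k-1}<i\le2^k\}$ satisfy \textup{(ii)} and \textup{(iii)} with $\tau_k=1$, $a_k=2^k$ and scales $s_k=o(2^k)$.
\end{cor}

\begin{proof}
Let $T_k$ be the sum of the $k$th row. By symmetrization and blocking \cite[Section~7.1]{LT}, the strong law is equivalent to the weak law together with $\sum_kP(\|T_k\|>\e2^k)<\infty$ for all $\e>0$. The weak law and Lemma~\ref{lem:scale} supply centered scales $s_k=o(2^k)$, so (i) holds. Apply Theorem~\ref{th:hre}.
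\end{proof}

Talagrand's inequality (\cite{Tal}, \cite[Theorem~6.17]{LT}) bounds $\|S\|$ by a multiple of its typical size, a Gaussian term and a sum of the largest $\|X_i\|$. The next result replaces the Gaussian term by the exact Cram\'er rate, and it locates the vector $S$ as well as its norm. Let $\xi_1^*\ge\xi_2^*\ge\cdots$ be the numbers $\|X_i\|$ in decreasing order, followed by zeros. Put
\[
\mathcal K_p=\Bigl\{v\in B:\ \varphi(v)\le p+\sum_i\log E\bigl[e^{\varphi(X_i)}1_{\{\|X_i\|\le s\}}\bigr]\ \text{for all }\varphi\in B^*\Bigr\}.
\]

\begin{cor}\label{cor:tal}
For every $\delta\in(0,1)$ there is $C=C(\delta)$ such that, for all independent $X_1,\dots,X_n$, every centered scale $s$ and every $p>0$,
\[
P\Bigl(\dist\bigl(S,\mathcal K_{(1+\delta)p+C}\bigr)>Cs+\sum_{i\le\delta p+C}\xi_i^*\Bigr)\le e^{-p}.
\]
\end{cor}

\begin{proof}
Choose $K$ large enough for Proposition~\ref{prp:upper} below, with $\log K\ge2/\delta$. Let $C_1$ be the constant of that proposition and put $C=C_1+1$. Suppose the event has probability greater than $e^{-p}$. The proposition gives a point $y$ of the event and a plan of cost at most $(1+\delta)p+C_1$ which draws $y_i$ for $i\in I$ and has value within $C_1s$ of $\sum y_i$. In particular $|I|\le\delta p+C_1$.

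Put $\nu_i=\mu_i^s$ for $i\in I$ and $v=\sum_{i=1}^nm(\nu_i)$. Since
\begin{equation}\label{eq:base}
\sum_iH(\mu_i^s|\mu_i)=-\sum_i\log\mu_i(B_s)\le1,
\end{equation}
the total entropy of the $\nu_i$ is at most $(1+\delta)p+C$. Jensen's inequality gives $\varphi(m(\nu_i))\le H(\nu_i|\mu_i)+\log\int_{B_s}e^\varphi d\mu_i$, so $v\in\mathcal K_{(1+\delta)p+C}$. But $\|\sum y_i-v\|\le C_1s+s+\sum_{i\in I}\|y_i\|$, which contradicts the choice of $y$.
\end{proof}

In the classical reflexive spaces, the convergence of \eqref{eq:series} can be decided without the lists. Recall that Hilbert spaces, and the spaces $L^q$ and the Schatten classes for $1<q<\infty$, have the unconditional martingale difference (UMD) property. In the setting of Theorem~\ref{th:hre}, let $\mu_{n,i}$ be the law of $X_{n,i}$ and define
\[
D_n(t)=\inf\Bigl\{\sum_iH(\nu_i|\mu_{n,i}):\ \bigl(\textstyle\bigotimes_i\nu_i\bigr)\bigl(\|\sum_iy_i\|>t\bigr)\ge\frac1{200}\Bigr\},
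\]
the infimum being over all probability measures $\nu_i$. This is the entropy that independent summands need in order to reach level $t$ with fixed probability.

\begin{thm}\label{th:umd}
If $B$ is a UMD space, then \eqref{eq:series} holds if and only if \textup{(ii)} holds and there is $\theta>0$ such that $\sum_n\tau_ne^{-\theta D_n(\e a_n)}<\infty$ for all $\e>0$.
\end{thm}

The proof is at the end of Section~\ref{sec:proofs}. The following example shows that this criterion fails in $c_0$, as does the criterion obtained by testing $S_n$ with linear functionals.

\begin{ex}\label{ex:clique}
Let $N=2^d$, and join distinct $v,w\in\mathbb F_2^d$ by an edge when $v\cdot w=0$. For $x\in\mathbb R^{\mathbb F_2^d}$ let $\|x\|$ be the maximum of $\sum_{v\in Q}|x_v|$ over all cliques $Q$. This norm is polyhedral, so the space embeds isometrically in $c_0$. Let $X_i=r_ie_{v_i}$, $i\le n$, where the $v_i$ are independent and uniform. If the $v_i$ are distinct, $\|S\|$ is the clique number of the graph they span.

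The matrix $W=((-1)^{v\cdot w})$ has operator norm $\sqrt N$. Testing it on the indicator of a clique gives $|Q|^2-2|Q|\le\sqrt N|Q|$. The dual ball is the convex hull of the signed indicators of cliques, so
\begin{equation}\label{eq:weak}
\sup_{\|\varphi\|\le1}E|\varphi(X_1)|\le(\sqrt N+2)/N.
\end{equation}

Now suppose only that the $v_i$ are independent, with densities at most $M=2N^{1/8}$. For any nonempty set $F$ of pairs of indices, conditioning on all but the two members of one pair gives
\[
\Bigl|E\prod_{\{i,j\}\in F}W_{v_iv_j}\Bigr|\le M^2/\sqrt N .
\]
Also $P(v_i=v_j)\le M/N$ for $i\ne j$. So for fixed $n$ and $d\to\infty$, the graph spanned by the $v_i$ converges in law to the random graph $G(n,\frac12)$. By Lemma~\ref{lem:entropy}(a), any product measure of total entropy at most $\sqrt d$ is within $O(d^{-1/2})$ in total variation of one with such densities. Hence, uniformly over these product measures, $\|S\|$ converges in law to the clique number of $G(n,\frac12)$. That number is $O(\log n)$ with probability tending to one, and it equals $n$ with probability $2^{-\binom n2}$.

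Take these summands as the $n$th row, with $d=d_n\ge n^6$ increasing fast enough, and let $a_n=n$ and $\tau_n=2^{n^2}$. Then (i) and (ii) hold. For each $\e>0$ we have $D_n(\e n)\ge n^3$ for large $n$, so $\sum\tau_ne^{-D_n(\e n)}<\infty$. By \eqref{eq:weak}, also $\sum\tau_n\sup_{\|\varphi\|\le1}P(|\varphi(S_n)|>\e n)<\infty$. Nevertheless $P(\|S_n\|=n)\ge2^{-n^2}$, and the series in \eqref{eq:series} diverges for every $\e<1$.
\end{ex}

\section{Proofs and auxiliary results}\label{sec:proofs}

Write $\mu=\bigotimes_i\mu_i$, $\mu_U=\bigotimes_{i\in U}\mu_i$, $\bar X_i=X_i1_{\{\|X_i\|\le s\}}$ and $\ell=\log K$. We always take $K$ large enough that $\ell\ge2$.

We first dispose of measurability. For each $I$, choose countably many tuples $(\nu_i)_{i\notin I}$ for which the pairs $(\sum m(\nu_i),\sum H(\nu_i|\mu_i))$ are dense among all such pairs in $B\times\mathbb R$. Combining them with all choices of $(j_i)_{i\in I}$ gives a countable family $\mathcal P$ of plans. For open $A$, the infimum defining $J(A)$ may be taken over $\mathcal P$.

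\begin{lem}\label{lem:noise}
Let $d_1,\dots,d_n$ be adapted to a filtration $(\cF_i)$. Suppose that, given $\cF_{i-1}$, the law of $d_i$ is a mixture of the point mass at $0$ and the law of $Y-EY$, where $Y$ has a law admissible for $i$. (That law may depend on the past.) Then $E\|\sum d_i\|\le2Ks$.
\end{lem}

\begin{proof}
Let $f$ be convex and Lipschitz, and put $g(y)=\frac12(f(y)+f(-y))-f(0)$. Then $g$ is convex and nonnegative, and $g(0)=0$, so $Kg(y)\le g(Ky)$. If $Y,Y'$ are independent with the same admissible law, then
\begin{align*}
f(0)\le Ef(Y-EY)&\le Ef(Y-Y')\le f(0)+Eg(2Y)\\
&\le f(0)+K\,Eg(2\bar X_i)\le Ef(2Kr_i\bar X_i).
\end{align*}
Apply this conditionally to translates of $f_i(x)=E\|x+2K\sum_{l>i}r_l\bar X_l\|$. We get $Ef_i(d_1+\dots+d_i)\le Ef_{i-1}(d_1+\dots+d_{i-1})$. Hence $E\|\sum d_i\|\le f_0(0)\le2Ks$.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $\lambda$ and $\nu=q\lambda$ be probability measures.
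\begin{enumerate}
\item[(a)] If $M>e$, then $\nu(q>M)\le H(\nu|\lambda)/(\log M-1)$.
\item[(b)] If $q\le K$, then $\int(\log q)^2d\nu\le(2+\ell)H(\nu|\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H(\nu|\lambda)=\int\psi(q)\,d\lambda$, where $\psi(u)=u\log u-u+1\ge0$. Part (a) follows from $\psi(u)\ge u(\log u-1)$. Part (b) follows from $u(\log u)^2\le(2+\max(\log u,0))\psi(u)$. For $u=e^{-x}\le1$ this inequality reads $x^2/2\le e^x-1-x$. For $u=e^x\ge1$ it reads $(x-2)e^x+x+2\ge0$, which is seen by differentiation.
\end{proof}

The next lemma is the Poisson functional representation~\cite{LEG}. We include its short proof.

\begin{lem}\label{lem:pfr}
Let $\zeta_1,\zeta_2,\dots$ be independent with law $\lambda$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent Poisson process of rate one. Let $q$ be a probability density with respect to $\lambda$. Then almost surely a unique $\kappa$ minimizes $\Gamma_j/q(\zeta_j)$, the vector $\zeta_\kappa$ has law $q\lambda$, and $E[\kappa\,|\,\zeta_\kappa]\le1+q(\zeta_\kappa)$.
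\end{lem}

\begin{proof}
The pairs $(\zeta_j,\Gamma_j)$ form a Poisson process of intensity $\lambda\otimes d\gamma$. A point $(x,\gamma)$ is the unique minimizer exactly when no other point lies in $\{(x',\gamma'):\gamma'\le\gamma q(x')/q(x)\}$, a region of measure $\gamma/q(x)$. Given this, the expected number of points before time $\gamma$ is at most $\gamma$. By the Mecke formula, for $g\ge0$,
\begin{align*}
Eg(\zeta_\kappa)&=\iint g(x)e^{-\gamma/q(x)}\,d\gamma\,d\lambda(x)=\int gq\,d\lambda,\\
E[(\kappa-1)g(\zeta_\kappa)]&\le\iint g(x)\gamma e^{-\gamma/q(x)}\,d\gamma\,d\lambda(x)=\int gq^2\,d\lambda .
\end{align*}
The first identity with $g=1$ shows that $\kappa$ exists almost surely.
\end{proof}

We can now show that every event is realized by a plan of nearly the right cost.

\begin{prp}\label{prp:upper}
For $\delta\in(0,1)$ and $K\ge K_0(\delta)$ there is $C=C(\delta,K)$ with the following property. Let $\cE\subset B^n$ be a Borel set with $\mu(\cE)=e^{-p}>0$. On an extension of the probability space of the lists, there are a random point $Y\in\cE$ and a random plan such that $Y_i=Z_{ij_i}$ for $i\in I$ and, with probability at least $1-\delta$,
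\[
\cost\le(1+\delta)p+C
\quad\text{and}\quad
\Bigl\|\sum_iY_i-V\Bigr\|<Cs .
\]
\end{prp}

\begin{proof}
Factor the density of $\mu(\cdot\,|\,\cE)$ into successive conditional densities:
\[
e^p1_{\cE}(y)=\prod_iq_i(y_i\,|\,y_1,\dots,y_{i-1}).
\]
Attach an independent Poisson process to each list, and let $\cF_i$ be generated by the first $i$ lists and their processes. Having defined $Y_1,\dots,Y_{i-1}$, write $q_i$ for $q_i(\cdot\,|\,Y_1,\dots,Y_{i-1})$. Apply Lemma~\ref{lem:pfr} to $q_i$ and the $i$th list. This selects $Y_i=Z_{ij_i}$, with $j_i=K-1+\kappa$. The vector $Y$ has law $\mu(\cdot\,|\,\cE)$, and
\begin{equation}\label{eq:chain}
\sum_i\log q_i(Y_i)=p\ \text{ a.s.},\qquad E\sum_iH(q_i\mu_i|\mu_i)=p,
\end{equation}
\begin{equation}\label{eq:index}
E[j_i\,|\,\cF_{i-1},Y_i]\le K+q_i(Y_i).
\end{equation}

Put $M=K/\ell$, and take $K$ so large that $\log M-1\ge\ell/2$. Let
\[
G_i=\{x\in B_s:q_i(x)\le M\},\qquad\pi_i=1-\int_{G_i}q_i\,d\mu_i .
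\]
By Lemma~\ref{lem:entropy}(a), \eqref{eq:chain} and \eqref{eq:scale},
\begin{equation}\label{eq:pi}
E\sum_i\pi_i\le\frac{2p}\ell+M\sum_i\mu_i(B\setminus B_s)\le\frac{2p}{\ell}+K .
\end{equation}
Call $i$ \emph{bad} if $1-\pi_i<1/\ell$; this is decided by $\cF_{i-1}$. Let $I$ consist of the $i$ which are bad or have $Y_i\notin G_i$. For $i$ not bad, put $\nu_i=q_i1_{G_i}\mu_i/(1-\pi_i)$. Its density is at most $M\ell=K$, so it is admissible. This defines the plan.

Given $\cF_{i-1}$ and the event $i\notin I$, the vector $Y_i$ has law $\nu_i$. So Lemma~\ref{lem:noise} applies to $d_i=1_{\{i\notin I\}}(Y_i-m(\nu_i))$, and
\begin{equation}\label{eq:close}
E\Bigl\|\sum_iY_i-V\Bigr\|\le2Ks .
\end{equation}

It remains to estimate the cost. By the first identity in \eqref{eq:chain}, we have $\cost-p\le R_1+R_2+R_3$, where
\begin{gather*}
R_1=\sum_{i\in I}\log\Bigl(1+\frac{j_i}{q_i(Y_i)}\Bigr),\qquad
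R_2=\sum_{i\notin I}\log\frac1{1-\pi_i},\\
R_3=\sum_{i\notin I}\Bigl(H(\nu_i|\mu_i)-\log\frac{d\nu_i}{d\mu_i}(Y_i)\Bigr).
\end{gather*}
By \eqref{eq:index} and Jensen's inequality, the conditional expectation of the $i$th term of $R_1$ given $\cF_{i-1}$ is at most the $\mu_i$-integral of $q_i\log(2+K/q_i)$. The integral is over $B\setminus G_i$ if $i$ is not bad, and over $B$ if $i$ is bad. There are three contributions.

The set $\{q_i>M\}$ contributes at most $\pi_i\log(2+\ell)$. On $\{q_i\le M\}\setminus B_s$ the integrand is at most $q_i+K\le2K$, so these sets contribute at most $K$ in all. If $i$ is bad and $a=1-\pi_i$, then by Jensen's inequality $G_i$ contributes at most
\[
a\log(2+K/a)\le a\log(3K)+a\log(1/a)\le2\le4\pi_i .
\]
Furthermore $ER_2\le E\sum\pi_i$, because $(1-\pi)\log\frac1{1-\pi}\le\pi$. With \eqref{eq:pi} we obtain
\[
E(R_1+R_2)\le\bigl(5+\log(2+\ell)\bigr)\Bigl(\frac{2p}\ell+K\Bigr)+K .
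\]
Finally, $R_3$ is a sum of martingale differences. By Lemma~\ref{lem:entropy}(b),
\[
ER_3^2\le(2+\ell)E\sum_{i\notin I}H(\nu_i|\mu_i)\le(2+\ell)E[\cost]\le(2+\ell)\bigl(p+E(R_1+R_2)\bigr).
\]
Since $R_1,R_2\ge0$, it follows that for some $C_K$ depending only on $K$,
\[
E\max(\cost-p,0)\le\frac{2(5+\log(2+\ell))}{\ell}\,p+C_K(1+\sqrt p).
\]
For $K\ge K_0(\delta)$ and $C$ large, the right side is at most $\frac\delta2(\delta p+C)$. Markov's inequality, applied here and in \eqref{eq:close}, completes the proof.
\end{proof}

For the converse we must show that the freedom to inspect the lists before choosing a plan does not make plans too cheap.

\begin{prp}\label{prp:lower}
For $\delta\in(0,1)$ and $K\ge K_0(\delta)$ there is $C=C(\delta,K)$ such that, if $A$ is open, $0<p<\infty$ and $P(J(A)<p)\ge\delta$, then
\[
L(A^{12Ks})\le(1+\delta)p+C .
\]
\end{prp}

\begin{proof}
Take $K$ so large that
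\begin{equation}\label{eq:Klarge}
\sum_{j\ge K}j^{-1-\delta/3}\le1,\qquad\frac{\log\ell+21}\ell\le\frac\delta3 .
\end{equation}
Enumerate $\mathcal P$. For each realization $\omega$ of the lists with $J(A)<p$, choose the first plan with cost less than $p$ and value in $A$. Split according to the integer part $u$ of $\sum_{i\notin I}H(\nu_i|\mu_i)$. We find an integer $u\in[0,p)$ and an event $G$ with $P(G)\ge\delta/(p+1)$ on which
\[
\sum_{i\notin I}H(\nu_i|\mu_i)<\min(u+1,p),\qquad
\sum_{i\in I}\log j_i<p-u,\qquad|I|\le k:=\lfloor p/\ell\rfloor .
\]
For $\omega\in G$, let $Q_\omega$ be the product measure on $B^n$ whose $i$th factor is the point mass at $Z_{ij_i}$ for $i\in I$ and is $\nu_i=q_i\mu_i$ for $i\notin I$. Define $Q_\omega^0$ in the same way with $\mu_i$ in place of $\nu_i$.

\emph{Step 1: the drawn vectors are spread out.}
For a fixed set $U$ of indices, consider the measure
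\[
D\mapsto P\bigl(G,\ I\supset U,\ (Z_{ij_i})_{i\in U}\in D\bigr).
\]
For each fixed tuple $(j_i)_{i\in U}$, the vector $(Z_{ij_i})_{i\in U}$ has law $\mu_U$. By \eqref{eq:Klarge}, the number of tuples with $\sum_{i\in U}\log j_i<p-u$ is at most
\[
N:=e^{(1+\delta/3)(p-u)} .
\]
So this measure is at most $N\mu_U$. Let $g_U$ be the density with respect to $\mu_U$ of the smaller measure in which $I\supset U$ is replaced by $I=U$, with $g_U=0$ for $|U|>k$. Then
\begin{equation}\label{eq:spread}
\sum_{U'\supset U}\int g_{U'}(y_U,z)\,d\mu_{U'\setminus U}(z)\le N
\end{equation}
for almost every $y_U$. Redefine $g_{U'}(y_{U'})$ to be zero whenever $y_U$ is exceptional for some $U\subset U'$. This is a change on a null set, and it makes \eqref{eq:spread} valid everywhere. The measure $E[1_GQ_\omega^0]$ has density $F(y)=\sum_Ug_U(y_U)$ with respect to $\mu$.

Let $Q'$ be any product probability measure whose factors satisfy $Q_i'\le15\mu_i$ outside a set $T$ with $|T|\le18p$. Group the terms $g_{U'}$ of $F$ according to $U=U'\cap T$, and use \eqref{eq:spread}. The number of sets $U\subset T$ with $|U|\le k$ is at most $\ell^k(1+1/\ell)^{|T|}$. Hence, by \eqref{eq:Klarge},
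\begin{equation}\label{eq:Fbound}
\int F\,dQ'\le15^k\ell^k(1+1/\ell)^{18p}N\le Ne^{\delta p/3}.
\end{equation}

\emph{Step 2: a good set for $Q_\omega$.}
Fix $\omega\in G$. For $i\notin I$, let $O_i=\{q_i>e^2\}$ if this set has $\nu_i$-measure at most $\frac12$, and let $O_i=B$ otherwise. Lemma~\ref{lem:entropy}(a) gives $\nu_i(O_i)\le2H(\nu_i|\mu_i)$. So the set
\[
T(y)=I\cup\{i\notin I:y_i\in O_i\}
\]
has expected size at most $3p$ under $Q_\omega$. Conditioned on $T(y)=T$, the measure $Q_\omega$ is a product measure whose factors outside $T$ are at most $2e^2\mu_i\le15\mu_i$.

Put $w=\sqrt{6(2+\ell)p}$, and let $\cE_\omega$ be the set of $y$ satisfying
\[
|T(y)|\le18p,\qquad
\Bigl\|\sum_iy_i-V\Bigr\|<12Ks,\qquad
\sum_{i\notin I}\log q_i(y_i)\le u+1+w .
\]
Each condition fails with $Q_\omega$-probability at most $\frac16$. For the first use Markov's inequality, for the second Lemma~\ref{lem:noise}, and for the third Chebyshev's inequality and Lemma~\ref{lem:entropy}(b). Thus $Q_\omega(\cE_\omega)\ge\frac12$. Conditioning on $T(y)$ and using \eqref{eq:Fbound},
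\begin{equation}\label{eq:Fgood}
\int_{\cE_\omega}F\,dQ_\omega\le Ne^{\delta p/3}.
\end{equation}

\emph{Step 3: the second moment.}
On $\cE_\omega$ we have $Q_\omega\le e^{u+1+w}Q_\omega^0$. So the measure $E[1_GQ_\omega(\,\cdot\cap\cE_\omega)]$ has a density $h\le e^{u+1+w}F$ with respect to $\mu$. It has mass at least $P(G)/2$, and it is carried by $\{y:\sum y_i\in A^{12Ks}\}$. By \eqref{eq:Fgood},
\[
\int h^2\,d\mu\le e^{u+1+w}\int Fh\,d\mu\le P(G)\,e^{u+1+w}Ne^{\delta p/3}.
\]
The Cauchy-Schwarz inequality gives
\[
P(S\in A^{12Ks})\ge\frac{(\int h\,d\mu)^2}{\int h^2\,d\mu}
\ge\frac{\delta}{4e(p+1)}\exp\Bigl(-\Bigl(1+\frac{2\delta}3\Bigr)p-w\Bigr).
\]
Since $w+\log(4e(p+1)/\delta)\le\delta p/3+C$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ldp}]
Inequality \eqref{eq:ldp1} is trivial if $L(A)=\infty$. Otherwise it follows from Proposition~\ref{prp:upper} with $\cE=\{y:\sum y_i\in A\}$.

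For \eqref{eq:ldp2}, take $C\ge12K$ at least as large as the constant in Proposition~\ref{prp:lower}, and put $p^*=(L(A^{Cs})-C)/(1+\delta)$. That proposition shows that $P(J(A)<p)<\delta$ whenever $0<p<p^*$. Hence $P(J(A)<p^*)\le\delta$, as required.
\end{proof}

We turn to norms. The following classical inequalities will be used, with $S_k=X_1+\dots+X_k$, $S^*=\max_k\|S_k\|$ and $X^*=\max_i\|X_i\|$. For identically distributed summands by Montgomery-Smith~\cite{MS}, and for symmetric ones by L\'evy's inequality,
\begin{equation}\label{eq:ms}
P(S^*>30t)\le9P(\|S\|>t).
\end{equation}
For arbitrary independent summands we have the Hoffmann-J\o rgensen inequalities \cite[Propositions~6.7 and~6.8]{LT}: for $t>0$ and $b>0$,
\begin{gather}
P(S^*>4t)\le P(S^*>t)^2+P(X^*>t),\label{eq:hj1}\\
E(S^*)^b\le2\cdot4^b\bigl(E(X^*)^b+t^b\bigr)\quad\text{if }P(S^*>t)\le(2\cdot4^b)^{-1}.\label{eq:hj2}
\end{gather}
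We also have the L\'evy-Ottaviani inequality $P(S^*>3t)\le3\max_kP(\|S_k\|>t)$; see \cite{KW}. Write $u(t)=\sum_iP(\|X_i\|>t)$.

\begin{lem}\label{lem:scale}
Suppose the summands are identically distributed or symmetric, and let $t>0$. Then $\min(1,u(60t))\le18P(\|S\|>t)$. If $P(\|S\|>t)\le1/250$, then $4000t$ is a centered scale.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:ms}, because $X^*\le2S^*$ and $P(X^*>x)\ge1-e^{-u(x)}\ge\frac12\min(1,u(x))$.

For the second, note that $u(60t)\le18/250$, and put $W_i=X_i1_{\{\|X_i\|\le60t\}}$. The maximal partial sum of the $W_i$ exceeds $30t$ in norm with probability at most $27/250<1/8$. So \eqref{eq:hj2} gives $E\|\sum W_i\|\le720t$. In the symmetric case $EW_i=0$, and in the identically distributed case $\sum\|EW_i\|=\|\sum EW_i\|$. In both cases $\sum\|EW_i\|\le720t$. By symmetrization,
\[
E\Bigl\|\sum r_iW_i\Bigr\|\le2E\Bigl\|\sum(W_i-EW_i)\Bigr\|+720t\le3600t .
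\]
With $s=4000t$ we have $\sum E\|\bar X_i-W_i\|\le s\,u(60t)\le288t$. This proves \eqref{eq:scale}. Finally $\sum\|m(\mu_i^s)\|\le2\sum\|E\bar X_i\|\le2(720+288)t\le s$.
\end{proof}

Theorem~\ref{th:ldp} has an error factor $1+\delta$ in the exponent, which arbitrary weights would detect. The next lemma moves this error into the level.

\begin{lem}\label{lem:trim}
Let $s$ be a centered scale, $h\ge s$ and $\beta\in(0,1)$. Suppose a plan has cost $c$ and value $V$, and its drawn vectors have norm at most $h$. Then there is a plan with cost at most $(1-\beta)c+1$ whose value has norm at least $(1-\beta)\|V\|-h-s$.
\end{lem}

\begin{proof}
Choose $\varphi\in B^*$ with $\|\varphi\|\le1$ and $\varphi(V)=\|V\|$. Let $c_i\ge0$ and $z_i$ be the contributions of index $i$ to the cost and to $\varphi(V)$, so that $|z_i|\le h$. Maximize $\sum x_iz_i$ over the polytope
\[
\Bigl\{x\in[0,1]^n:\sum x_ic_i\le(1-\beta)c\Bigr\}.
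\]
The point with all $x_i=1-\beta$ shows that the maximum is at least $(1-\beta)\|V\|$. It is attained at a vertex, and a vertex has at most one coordinate in $(0,1)$. Keep the plan unchanged at the indices where this vertex has $x_i=1$, and use the admissible measure $\mu_i^s$ at the others. The fractional coordinate loses at most $h$. The new measures change the value by at most $s$, and by \eqref{eq:base} they cost at most $1$.
\end{proof}

\begin{prp}\label{prp:tail}
For $\gamma\in(0,1)$ and $K\ge K_1(\gamma)$ there is $C=C(\gamma,K)$ such that, for all independent $X_1,\dots,X_n$, every centered scale $s$ and every $t\ge Cs$,
\begin{align}
P\bigl(\|S\|>(1+\gamma)t\bigr)&\le Ce^{-\bar J(t)}+u(\gamma t/8),\label{eq:tail1}\\
e^{-\bar J((1+\gamma)t)}&\le CP(\|S\|>t)+4u(\gamma t/8).\label{eq:tail2}
\end{align}
\end{prp}

\begin{proof}
Put $\delta=\beta=\gamma/8$ and $h=\gamma t/8$. Then $(1-\beta)(1+\delta)\le1$ and
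\[
(1-\beta)(1+\gamma)t-h\ge t+5\gamma t/8 .
\]
Let $C_1$ be a constant valid in Propositions~\ref{prp:upper} and~\ref{prp:lower}. We take $C$ so large that $t\ge Cs$ implies $h\ge s$ and $5\gamma t/8>(C_1+12K+1)s$.

Let $\cE=\{y:\|\sum y_i\|>(1+\gamma)t,\ \max\|y_i\|\le h\}$. Then $P(\|S\|>(1+\gamma)t)\le\mu(\cE)+u(h)$. Suppose $\mu(\cE)=e^{-p}>0$. Proposition~\ref{prp:upper} and Lemma~\ref{lem:trim} show that, with probability at least $7/8$, there is a plan of cost at most $p+C_1+1$ whose value has norm greater than $t$. So $\bar J(t)\le p+C_1+1$, and \eqref{eq:tail1} follows.

For \eqref{eq:tail2} we may assume $\bar J((1+\gamma)t)<p<\infty$. If $e^pu(h)>\frac14$, then $e^{-p}<4u(h)$. Otherwise, with probability at least $\frac34$, all the $Z_{ij}$ with $j<e^p$ have norm at most $h$. So with probability at least $\frac14$ there is a plan of cost less than $p$, with $\|V\|>(1+\gamma)t$, whose drawn vectors have norm at most $h$. Lemma~\ref{lem:trim} then gives
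\[
P\bigl(J(\{\|x\|>t+12Ks\})<(1-\beta)p+1\bigr)\ge\tfrac14 .
\]
By Proposition~\ref{prp:lower}, $P(\|S\|>t)\ge e^{-p-2-C_1}$. Let $p$ decrease to $\bar J((1+\gamma)t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hre}]
First assume (i) and (ii). Let $\e^*$ be the left side of \eqref{eq:critical}, and let $\e_K^*$ be the infimum on the right side. Apply Proposition~\ref{prp:tail} to the $n$th row with $t=\e a_n$. By (i), the rows with $\e a_n<Cs_n$ have finite total weight. The left sides of \eqref{eq:tail1} and \eqref{eq:tail2} are at most $1$, so $u$ may be replaced there by $\min(1,u)$, and these terms are summable against $\tau_n$ by (ii). Therefore
\[
\e^*\le(1+\gamma)\e_K^*\quad\text{and}\quad\e_K^*\le(1+\gamma)\e^*\qquad\text{for }K\ge K_1(\gamma).
\]
This proves \eqref{eq:critical}. Taking $\gamma=\frac12$, it also shows that \eqref{eq:series} and (iii) are equivalent for each $K\ge K_1(\frac12)$.

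It remains to derive (i) and (ii) from \eqref{eq:series}. Condition (ii) follows from the first part of Lemma~\ref{lem:scale}. For (i), let $t_n$ be the infimum of the $t>0$ with $P(\|S_n\|>t)\le1/250$. By the same lemma, $s_n=4000(t_n+a_n/n)$ is a centered scale. If $n>8000/\e$ and $s_n>\e a_n$, then $t_n>\e a_n/8000$, so that $P(\|S_n\|>\e a_n/8000)>1/250$. By \eqref{eq:series}, these $n$ have finite total weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:umd}]
Work with one row and drop its index. If $\nu(\cE)\ge1/200$, the entropy inequality
\[
\nu(\cE)\log(1/\mu(\cE))\le H(\nu|\mu)+\log2
\]
gives $\mu(\cE)\ge2^{-200}e^{-200H(\nu|\mu)}$. Together with Lemma~\ref{lem:scale}, this proves necessity, with $\theta=200$.

For sufficiency we show that there is $\eta>0$, depending only on $B$, such that for all $t>0$,
\begin{equation}\label{eq:umd}
P(\|S\|>t)\le e^{-D(\eta t)/2}+P(X^*>\eta t).
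\end{equation}
We may assume $P(\|S\|>\eta t)<1/200$, since otherwise $D(\eta t)=0$. Let $\cE=\{y:\|\sum y_i\|>t,\ \max\|y_i\|\le\eta t\}$, and suppose $\mu(\cE)=e^{-p}>0$. It suffices to prove $D(\eta t)\le2p$.

Let $Y$ have law $\mu(\cdot\,|\,\cE)$, and let $\nu_i$ be the conditional law of $Y_i$ given $Y_1,\dots,Y_{i-1}$. Let $\sigma$ be the largest $k$ with $\sum_{i\le k}H(\nu_i|\mu_i)\le2p$. The events $\{i\le\sigma\}$ are predictable. By \eqref{eq:chain} and Markov's inequality, $\sigma=n$ with probability at least $\frac12$. Given $Y$, let the $Y_i'$ be independent with laws $\nu_i$.

In a UMD space, sums of tangent martingale difference sequences (sequences with the same conditional laws given the past) have comparable $L^2$ norms. This is the theorem of McConnell and Hitczenko; see \cite[Theorem~4.4.1]{HNVW}. Apply it to $1_{\{i\le\sigma\}}(Y_i-m(\nu_i))$ and $1_{\{i\le\sigma\}}(Y_i'-m(\nu_i))$, and note that $\sum_{i\le\sigma}m(\nu_i)=E[\sum_{i\le\sigma}Y_i'\,|\,Y]$. We get
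\[
\frac{t^2}2\le E\Bigl\|\sum_{i\le\sigma}Y_i\Bigr\|^2\le C_B\,E\Bigl\|\sum_{i\le\sigma}Y_i'\Bigr\|^2 .
\]
Fix a realization of $Y$ for which the conditional second moment on the right is at least $t^2/(2C_B)$ and the $\nu_i$ are carried by $B_{\eta t}$. If $\eta$ is small enough, \eqref{eq:hj2} with $b=2$ forces
\[
P\Bigl(\max_{k\le\sigma}\Bigl\|\sum_{i\le k}Y_i'\Bigr\|>99\eta t\Bigr)>\frac1{32}.
\]
By the L\'evy-Ottaviani inequality, some $k\le\sigma$ has $P(\|\sum_{i\le k}Y_i'\|>33\eta t)\ge1/96$. By \eqref{eq:ms} applied in reverse order, $P(\|\sum_{i>k}X_i\|\le30\eta t)\ge\frac12$. Hence under $\nu_1\otimes\dots\otimes\nu_k\otimes\mu_{k+1}\otimes\dots\otimes\mu_n$ the sum has norm greater than $\eta t$ with probability at least $1/192$. The entropy of this measure is at most $2p$, which proves \eqref{eq:umd}.

Now choose an integer $m\ge0$ with $2^m\ge2\theta$. The hypotheses, \eqref{eq:umd} and \eqref{eq:ms} give $\sum_n\tau_nP(S_n^*>\e a_n)^{2^m}<\infty$ for all $\e>0$, where $S_n^*$ is the maximal partial sum norm of the $n$th row. By \eqref{eq:hj1} and (ii), the same statement holds with the exponent halved. After $m$ steps we obtain \eqref{eq:series}.
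\end{proof}

\end{document}
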